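\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\par\bigskip{\Large\bf #1.}\ }
\begin{document}

\title{\bf First-Order Transition in the\\ Anisotropic Gonihedric System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the 3D gonihedric system without self-intersection energy on a
rectangular lattice, keeping the full interaction between loops on
neighbouring planes. When one lattice spacing is much longer than the
other two, the free energy is asymptotically that of two crossed families
of free Ising fermions with self-consistent masses. These masses never
vanish. We prove that at every sufficiently large finite anisotropy the
system has a first-order phase transition. We find its asymptotic position
and, for equal short spacings, its latent heat. If the short spacings
differ by a factor of four or more, there are at least two such
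transitions. The proof does not cover the isotropic lattice.
\end{abstract}

\sect{1}
Random surfaces whose energy is the total length of their bent edges can
be realized as the interfaces of an Ising spin system \cite{sw}. When
self-intersections cost nothing, the Hamiltonian contains only products
of four spins around plaquettes. G.~K.~Savvidy and K.~G.~Savvidy \cite{ss}
wrote its partition function as the propagation of closed loops from one
lattice plane to the next, and constructed a dual system of matchbox
spins. By dropping the overlap interaction of consecutive loops they
obtained free fermions, and they expected a transition of the 2D Ising type.

Later exact solutions also omit a part of the energy. Without the curvature
of the loops the system is a stack of 2D Ising ferromagnets
\cite{suzuki,js,mjj}. For the complete system, Pietig and Wegner \cite{pw}
proved that there is an ordered phase at low temperature, which leaves the
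order of the transition open. Simulations of the isotropic system show a
strong first-order transition \cite{espriu,mjjprl,review}. To our knowledge
this has not been proved for any choice of the three plaquette couplings.

In the present article we keep every term of the energy and let the
couplings differ. We find a limit in which the description by free fermions
becomes exact. In this limit the interaction makes the fermion masses jump
over zero, so the Ising critical point is never reached. We then prove that
the jumps survive at finite couplings. The full 3D system therefore has a
first-order transition for an open set of couplings.

Several ingredients come from earlier work. That a self-consistent coupling
to the Ising energy can produce a jump is known from compressible magnets
\cite{lp} and from the Ashkin--Teller model with many colours
\cite{fradkin}. Lake and Hermele \cite{lh} argued that related transitions
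of stacked planes in the X-cube model are likely to be of first order. Our
coarse graining is in the spirit of Lebowitz and Penrose \cite{lebpen}.
The method of proving a jump by forbidding an interval of energies is that
of \cite{ks,bk}, and reflection positivity has been used to carry
mean-field transitions over to systems with spread-out interactions in
\cite{bcc,hjlp}. The new observation is that the plaquette system, although
its interaction has range one, generates such a mean-field limit by itself.

\sect{2}
An edge of the interface parallel to the axis $i$ pierces a plaquette $p$
of the spin lattice normal to that axis. The edge is bent exactly when the
product $\sigma_p$ of the four spins of $p$ equals $-1$. The gonihedric
action charges a bent edge by its length, so on a rectangular lattice
\begin{equation}
H=-J_x\sum_{p\perp x}\sigma_p-J_y\sum_{p\perp y}\sigma_p
  -J_z\sum_{p\perp z}\sigma_p , \label{H}
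\end{equation}
where $J_i>0$ is proportional to the spacing along the axis $i$. For loops
propagating along $z$, the coupling $J_z$ multiplies the curvature. The
couplings $J_x,J_y$ multiply the length and overlap terms.

Put $K_i=\beta J_i$ and let $f(K)$ be the limit of $\ln Z$ per site. This
function is convex and does not depend on boundary conditions. Its right
and left partial derivatives in $K_i$ are the mean plaquette values
$e_i^{+}$ and $e_i^{-}$. We shall use the variables
\begin{equation}
\tanh\rho=e^{-2K_z},\qquad a=\frac{K_x}{\rho},\qquad
b=\frac{K_y}{\rho},\qquad n^{\pm}=\frac{1-e_z^{\pm}}{2\rho}. \label{var}
\end{equation}
Thus $n^{+}\le n^{-}$ are densities of loop corners in units of $\rho$.
The results are expressed through an elliptic integral and its Legendre
transform,
\begin{equation}
\psi(h)=\int_0^{2\pi}|1+he^{ik}|\,\frac{dk}{2\pi},\qquad
I(U)=1+\sup_h\,[\,hU-\psi(h)\,], \label{psi}
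\end{equation}
and through
\begin{equation}
\Phi(U,V)=UV-aI(U)-bI(V),\qquad
F(a,b)=\max_{|U|,|V|\le1}\Phi(U,V). \label{Phi}
\end{equation}
We shall prove the following four statements.

\medskip\noindent
(A) {\it If $\rho\to0$ and $(a,b)\to(a_0,b_0)$ with $a_0,b_0>0$, then}
\begin{equation}
f=K_x+K_y+K_z+\rho\,F(a_0,b_0)+o(\rho). \label{A}
\end{equation}

\noindent
(B) {\it Fix $J_x,J_y>0$. For every sufficiently large $J_z$ the internal
energy of (\ref{H}) is discontinuous at an inverse temperature $\beta_1$.
As $J_z\to\infty$,}
\begin{equation}
\beta_1e^{2\beta_1J_z}\to\lambda_1
=\max_{(U,V)\ne0}\frac{UV}{J_xI(U)+J_yI(V)} . \label{B}
\end{equation}

\noindent
(C) {\it If $J_y\ge4J_x$ and $J_z$ is sufficiently large, the internal
energy has a second discontinuity, at some $\beta_2<\beta_1$.}

\medskip\noindent
(D) {\it Let $a_*$ be the maximum of $2(\psi(h)-1)/h^2$, attained at
$h=h_*>0$. If $J_x=J_y$ and $J_z\to\infty$, then at $\beta_1$ we have
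$a\to a_*$ and}
\begin{equation}
\begin{split}
(e_x^{-},e_y^{-},n^{-})&\to
\bigl(2-\psi(h_*),\;2-\psi(h_*),\;a_*^2h_*^2\bigr),\\
(e_x^{+},e_y^{+},n^{+})&\to(1,1,0).
\end{split}\label{D}
\end{equation}

\sect{3}
We work with the dual system of \cite{ss}, in the Ashkin--Teller form of
\cite{jr}. Since we need unequal couplings and the exact normalization, we
derive it briefly.

Take a box of $L^3$ cubes with free boundary and write
$\sigma_p=(-1)^{m_p}$ with $m_p=0,1$. For a cube $\xi$ let $m_i(\xi)$ be
the sum of $m_p$ over its two faces normal to $i$. The product of the eight
spins of $\xi$ equals $(-1)^{m_i(\xi)}$ for each $i$, hence
\begin{equation}
m_x(\xi)\equiv m_y(\xi)\equiv m_z(\xi)\pmod 2 . \label{con}
\end{equation}
Conversely, every solution of (\ref{con}) comes from exactly $2^{3L+1}$
spin configurations. Indeed, choose the spins on the three axes through a
corner of the box. The plaquettes in the three coordinate planes then fix
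the spins on these planes, and the cube products fix all other spins. By
(\ref{con}) the prescribed $m_p$ are reproduced along every row of parallel
plaquettes.

The indicator of (\ref{con}) is the average of
$s_\xi^{\,m_x+m_z}\,t_\xi^{\,m_y+m_z}$ over $s_\xi,t_\xi=\pm1$. The
variables $s,t,st$ are the three nontrivial characters of the matchbox spin.
Now sum over $m_p$. A plaquette between two cubes with spins $(s,t)$ and
$(s',t')$ gives, according to its orientation,
\[
2\,\omega_{K_x}(ss'),\qquad 2\,\omega_{K_y}(tt'),\qquad
e^{K_z}e^{\rho\,ss'tt'}/\cosh\rho ,
\]
where $\omega_K(1)=\cosh K$ and $\omega_K(-1)=\sinh K$. The boundary
plaquettes contribute a positive factor $e^{O(L^2)}$. Therefore
\begin{equation}
f=K_z-\ln\cosh\rho+g,\qquad g=\lim_{N\to\infty}N^{-3}\ln Z_N^{\star},
\label{dual}
\end{equation}
where, on a torus of side $N$,
\begin{equation}
Z_N^{\star}=\sum_{s,t}\prod_\xi
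\omega_{K_x}(s_\xi s_{\xi+\hat x})\;\omega_{K_y}(t_\xi t_{\xi+\hat y})\;
e^{\rho\,u_\xi v_\xi}, \label{Zs}
\end{equation}
with $u_\xi=s_\xi s_{\xi+\hat z}$ and $v_\xi=t_\xi t_{\xi+\hat z}$.

The function $g$ is convex in $\rho$. Where the derivative
$w=\partial g/\partial\rho$ at fixed $K_x,K_y$ exists, the relation
$d\rho/dK_z=-\sinh2\rho$ gives
\begin{equation}
n^{\pm}=\frac{\sinh2\rho}{2\rho}\,(w-\tanh\rho)=w+O(\rho). \label{nw}
\end{equation}

Both (\ref{H}) and (\ref{Zs}) are ferromagnetic, so the Griffiths
inequalities \cite{gks} apply to them. The mean of any product of spins is
nonnegative, and it does not decrease when a coupling is raised or when
some spins are frozen to $+1$.

\sect{4}
If the $v_\xi$ in (\ref{Zs}) were replaced by a constant, the spins $s$
would form independent Ising ferromagnets on the $xz$ planes. The same is
true of the spins $t$ on the $yz$ planes when $u_\xi$ is constant. A plane
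with horizontal weights $\omega_K$ and vertical coupling $K'$ has, per
site, the logarithm of the partition function \cite{onsager}
\begin{equation}
\begin{split}
\varphi(K,K')&=\frac12\int_0^{2\pi}\gamma(k)\,\frac{dk}{2\pi},\\
\sinh^2\frac{\gamma}{2}&=\sinh^2(K-K')+\sinh2K\,\sinh2K'\,\sin^2\frac k2 ,
\end{split}\label{ons}
\end{equation}
where $\gamma(k)\ge0$ is the energy of a fermion. Expanding the hyperbolic
functions we get, uniformly for bounded $h$,
\begin{equation}
\varphi(K,Kh)=K\psi(h)+o(K),\qquad K\to0. \label{onslim}
\end{equation}

Let us collect the properties of $\psi$. It is even and continuously
differentiable. Parseval's formula for $(1+he^{ik})^{1/2}$ gives the first
of the relations
\begin{equation}
\psi(h)=\sum_{j\ge0}d_j h^{2j}\quad(|h|\le1),\qquad
\psi(h)=|h|\,\psi(1/h), \label{ser}
\end{equation}
with $d_j=\binom{1/2}{j}^2=1,\frac14,\frac1{64},\frac1{256},\dots$, and the
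second follows at once from (\ref{psi}). Differentiation gives
$\psi'(1)=2/\pi$ and
\[
\psi''(h)=\int_0^{2\pi}\frac{\sin^2k}{|1+he^{ik}|^3}\,\frac{dk}{2\pi}>0 .
\]
The last integral tends to infinity as $h\to\pm1$, which is the divergence
of the Ising specific heat. The derivative $\psi'$ maps the real line onto
$(-1,1)$.

It follows that $I$ is even, convex and continuous on $[-1,1]$, and that
$I'$ is the inverse function of $\psi'$. In particular $I'(U)\to\pm\infty$
as $U\to\pm1$. The second derivative $I''$ is continuous on $(-1,1)$, and
\begin{equation}
I'(2/\pi)=1,\qquad I''(\pm2/\pi)=0,\qquad
I(U)=U^2-\tfrac14U^4+O(U^6). \label{Iprop}
\end{equation}

We can now bound $g$ from below. As a trial system take independent planes,
with vertical coupling $K_xh$ for $s$ and $K_yh'$ for $t$. If $m,m'$ are the
means of $u,v$ in this system, Jensen's inequality gives
\[
g\ge\varphi(K_x,K_xh)-K_xhm+\varphi(K_y,K_yh')-K_yh'm'+\rho\,mm' .
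\]
By (\ref{onslim}) and convexity in $h$, we have $m\to U=\psi'(h)$ and
$m'\to V=\psi'(h')$ in the limit of (A). Since $\psi(h)-hU=1-I(U)$ and
$h,h'$ are arbitrary,
\begin{equation}
\liminf\,g/\rho\ \ge\ a_0+b_0+F(a_0,b_0). \label{low}
\end{equation}

\sect{5}
The opposite bound rests on the following picture. The variable $u$ stays
constant along $x$, and $v$ along $y$, over distances of order $1/\rho$.
On a somewhat smaller square, every line of $u$ therefore interacts equally
with every line of $v$. Let us make this precise.

Take $N$ divisible by $2\ell$ and cover the torus by $N^3/\ell^2$
translates of the block $[0,\ell]\times[0,\ell]\times[0,1]$. Neighbouring
blocks share a face. A block carries one layer of variables $u(x,y)$ and
$v(x,y)$. In averages over $x$ or $y$ the end points $0$ and $\ell$ get
half weight. Let $U(x)$ be the average of $u$ over $y$, and $V(y)$ the
average of $v$ over $x$. Let $\bar U,\bar V,\bar W$ be the averages of
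$u$, $v$ and $uv$ over the block.

Call a {\it wall} an $x$-bond on which $s$ changes sign, or a $y$-bond on
which $t$ changes sign. Let $\ell D_s$ and $\ell D_t$ be the numbers of
walls of the two kinds in the block, with half weight for those in its side
faces. Put $D=D_s+D_t$. We can have $u(x,y)\ne u(x',y)$ only if there is a
wall on one of the two $x$-lines with coordinate $y$. So the average of
$|u(x,y)-u(x',y)|$ over $y$ is at most $2D_s$, and likewise for $v$. Hence
\begin{equation}
|U(x)-\bar U|\le2D_s,\qquad |V(y)-\bar V|\le2D_t,\qquad
|\bar W-\bar U\bar V|\le4D . \label{block}
\end{equation}
For the last inequality replace $u(x,y)v(x,y)$ by $u(0,y)v(x,0)$. This
changes $\bar W$ by at most $2D$ and turns it into $U(0)V(0)$, which is
within $2D$ of $\bar U\bar V$.

The measure $\mu_N$ defined by (\ref{Zs}) has nearest-neighbour interactions
and is invariant under reflection in any coordinate plane of sites. It is
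therefore reflection positive in these planes, and the chessboard estimate
holds (see \cite{fils} and \cite[Theorem 5.8]{biskup}). We need it only for
block events $A$ determined by $D,\bar U,\bar V$, which are invariant under
the reflections of the block. Put
\[
\zeta(A)=\limsup_{N\to\infty}\;
\mu_N(A\text{ occurs in every block})^{\ell^2/N^3},
\]
and let $\mu$ be any weak limit point of the $\mu_N$. The estimate says
that, for distinct blocks $B_1,\dots,B_k$,
\begin{equation}
\mu(A_1\text{ in }B_1,\dots,A_k\text{ in }B_k)\le
\zeta(A_1)\cdots\zeta(A_k). \label{chess}
\end{equation}

Fix $a_0,b_0>0$ and a small $\delta>0$, and choose
\begin{equation}
\ell=\Bigl\lfloor\frac{\delta}{24(1+a_0+b_0)\,\rho}\Bigr\rfloor .
\label{ell}
\end{equation}
Both $\ell$ and $\rho\ell^2$ tend to infinity as $\rho\to0$. The words
{\it near the limit} will mean: for all $(a,b,\rho)$ with $\rho>0$ in a
sufficiently small neighbourhood of $(a_0,b_0,0)$. The neighbourhood may
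depend on the constants chosen before.

First we estimate the event $D>\delta$. The sum of $\ell D$ over all blocks
is twice the total number $\mathcal N$ of walls. If $D>\delta$ in every
block, then $2^{\,\mathcal N-\delta N^3/(2\ell)}\ge1$. Insert this factor in
(\ref{Zs}) and use $uv\le1$. The sum splits into chains, each of which
contributes at most $2(\cosh K+2\sinh K)^N\le2e^{2KN}$, with $K=K_x$ or
$K_y$. Since $Z_N^{\star}\ge1$, near the limit
\begin{equation}
\ln\zeta(D>\delta)\le\rho\ell^2(1+2a+2b)-\tfrac12\delta\ell\ln2
\le-\tfrac14\delta\ell . \label{zD}
\end{equation}

Next divide $[-1,1]^2$ into finitely many squares $Q$ of side at most
$\delta$. Let $A_Q$ be the event that $D\le\delta$ and
$(\bar U,\bar V)\in Q$, and take any point $(U,V)\in Q$. If $A_Q$ occurs in
every block, then by (\ref{block})
\[
\sum_\xi u_\xi v_\xi\le(UV+6\delta)N^3,
\]
while the averages of $u$ and $v$ over the torus are within $\delta$ of $U$
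and $V$. On this event, for any $|h|,|h'|\le R$,
\[
\begin{split}
\rho\sum_\xi u_\xi v_\xi\le{}&K_xh\sum_\xi(u_\xi-U)+K_yh'\sum_\xi(v_\xi-V)\\
&+\rho N^3\,[\,UV+6\delta+(a+b)R\delta\,].
\end{split}
\]
Substitute this in (\ref{Zs}) and drop the restriction on the
configurations. What remains is a product of Ising planes, so
\begin{equation}
\begin{split}
\ell^{-2}\ln\zeta(A_Q)\le{}&\varphi(K_x,K_xh)-K_xhU
 +\varphi(K_y,K_yh')-K_yh'V\\
&+\rho\,[\,UV+6\delta+(a+b)R\delta\,]-g .
\end{split}\label{zQ0}
\end{equation}

As $R\to\infty$, the function $\min_{|h|\le R}[\psi(h)-hU]$ decreases to
$1-I(U)$. By Dini's theorem the convergence is uniform on $[-1,1]$. Given
$\theta>0$, choose first $R$ large and then $\delta$ small. Minimize
(\ref{zQ0}) over $h,h'$ and use (\ref{onslim}). For every sufficiently
small $\delta$ we obtain, near the limit,
\begin{equation}
\ln\zeta(A_Q)\le\rho\ell^2\,[\,\Phi_0(U,V)+a_0+b_0+\theta-g/\rho\,]
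\label{zQ}
\end{equation}
for all $Q$ and all $(U,V)\in Q$. Here $\Phi_0$ is the function (\ref{Phi})
with the parameters $a_0,b_0$.

\sect{6}
The events $D>\delta$ and $A_Q$ cover all configurations of a block.
By (\ref{chess}),
\[
1\le\zeta(D>\delta)+\sum_Q\zeta(A_Q).
\]
Suppose that $g/\rho\ge a_0+b_0+F(a_0,b_0)+2\theta$ along some sequence
approaching the limit. The number of squares is fixed, so by (\ref{zD}) and
(\ref{zQ}) the right-hand side would tend to zero, which is impossible.
Together with (\ref{low}) this gives
\begin{equation}
g/\rho\to a_0+b_0+F(a_0,b_0), \label{glim}
\end{equation}
and (A) follows from (\ref{dual}).

Let $M(a,b)$ be the set of maximizers of $\Phi$, and $\mathcal W(a,b)$ the
set of values of $UV$ on it. Both sets are compact. Since $I'$ is infinite
at $\pm1$, the maximizers are interior points and satisfy
\begin{equation}
V=aI'(U),\qquad U=bI'(V),\qquad ab\,I''(U)\,I''(V)\ge1 . \label{sc}
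\end{equation}
The first two equations say that the vertical couplings of the two families
of planes are $\rho V$ and $\rho U$. The fermion energies are then, to
leading order, $2\rho|a-Ve^{ik}|$ and $2\rho|b-Ue^{ik}|$. By (\ref{Iprop})
they are gapless exactly when $|U|=2/\pi$ or $|V|=2/\pi$, respectively. But
$I''$ vanishes at these points, so the third condition in (\ref{sc}) gives
\begin{equation}
|U|\ne2/\pi,\qquad|V|\ne2/\pi\qquad\text{on }M(a,b). \label{mass}
\end{equation}
In the limit, the fermions are massive for all $a,b>0$.

We also need the derivatives of $f$. By the Griffiths inequalities the
mixed second derivatives of $\ln Z$ are nonnegative. Hence, for small
$\epsilon$ of either sign, $f(K+\epsilon J)-f(K)$ is at least the sum of the
three increments obtained by changing one $K_i$ alone by $\epsilon J_i$.
Convexity gives the opposite inequality for the one-sided directional
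derivatives. Therefore
\begin{equation}
\frac{d^{\pm}}{d\beta}f(\beta J)=\sum_iJ_i\,e_i^{\pm}. \label{en}
\end{equation}
The left-hand sides are the maximum and the minimum of $\sum_iJ_ie_i$ over
the subgradients $e$ of $f$, and every subgradient has
$e_i^-\le e_i\le e_i^+$. So the vectors $e^{\pm}$ are themselves
subgradients. It also follows from (\ref{en}) that the internal energy is
discontinuous whenever $n^{+}<n^{-}$.

Along a sequence approaching the limit, consider the convex functions
\[
(a',b',\eta)\longmapsto
\rho^{-1}\bigl[f(\rho a',\rho b',K_z+\eta)-K_z-\eta\bigr].
\]
They have the subgradients $(e_x^\pm,e_y^\pm,-2n^\pm)$ at $(a,b,0)$. By (A)
they converge, for $a',b'>0$, to
\[
\max_{0\le U,V\le1}\bigl[a'(1-I(U))+b'(1-I(V))+e^{-2\eta}UV\bigr].
\]
We use two standard facts of convex analysis \cite{convex}. Subgradients of
convergent convex functions, taken at convergent interior points, are
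bounded and accumulate only at subgradients of the limit. The subgradients
of a maximum over a compact, continuous family of smooth convex functions
form the convex hull of the gradients of the maximizing members. Thus
\begin{equation}
\begin{split}
&(e_x^\pm,e_y^\pm,n^\pm)\ \text{ approaches the convex hull of}\\
&\bigl\{(1-I(U),\,1-I(V),\,UV):\ (U,V)\in M(a_0,b_0)\bigr\}.
\end{split}\label{hull}
\end{equation}

\sect{7}
A limit of smooth functions can have a corner, so (A) alone does not give
a transition at finite couplings. For that we show that the gaps of
$\mathcal W$ are already forbidden at small positive $\rho$:

\medskip\noindent
{\it If the interval $[c_1,c_2]$ does not meet $\mathcal W(a_0,b_0)$, then
near the limit}
\begin{equation}
n^{+}\notin[c_1,c_2],\qquad n^{-}\notin[c_1,c_2]. \label{gap}
\end{equation}

It is enough to prove $w\notin[c_1,c_2]$ at the points where $w$ exists.
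Indeed, the interval can be slightly enlarged, (\ref{nw}) holds, and
one-sided derivatives of a convex function are limits of its derivatives at
nearby points.

Split $M=M(a_0,b_0)$ into the low part, where $UV<c_1$, and the high part,
where $UV>c_2$. By (\ref{sc}) each coordinate of a maximizer determines the
other. So there is a $\Delta>0$ such that a low and a high point always
differ by at least $\Delta$ in {\it both} coordinates. Choose $r>0$ such
that $6r<\Delta$ and $7r$ is less than the distance from $[c_1,c_2]$ to
$\mathcal W(a_0,b_0)$. Choose $\theta>0$ such that
$\Phi_0\le F(a_0,b_0)-3\theta$ at all points at distance at least $r$ from
$M$, in the maximum norm. Finally choose $\delta\le r$ so small that
(\ref{zQ}) holds.

Call a block {\it good} if $D\le\delta$ and $(\bar U,\bar V)$ is at distance
less than $r$ from $M$. A good block is low or high according to the part
of $M$ it is close to. By (\ref{block}), its $\bar W$ is within $6r$ of
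$UV$ at the nearby maximizer. Hence
\begin{equation}
\bar W\le c_1-r\ \text{ in a low block},\qquad
\bar W\ge c_2+r\ \text{ in a high block}. \label{types}
\end{equation}
Two blocks adjacent along $x$ have the same $U(x)$ on their common face.
If both are good, their values of $\bar U$ differ by at most $4\delta$, and
the nearby maximizers differ in $U$ by at most $6r<\Delta$. So they are of
the same type. For blocks adjacent along $y$ the same argument applies with
$V$.

In a bad block either $D>\delta$, or $A_Q$ occurs for a square containing a
point at distance at least $r$ from $M$. For such a square (\ref{zQ}) and
(\ref{glim}) give $\zeta(A_Q)\le e^{-\theta\rho\ell^2}$ near the limit. By
(\ref{chess}), any $k$ given blocks are all bad with probability at most
$q^k$, where
\[
q=e^{-\delta\ell/4}+(\text{number of squares})\,e^{-\theta\rho\ell^2}
\longrightarrow0 .
\]

Now apply the Peierls argument to one horizontal layer of blocks. Suppose
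two good blocks $B,B'$ of the layer are not joined by a path of adjacent
good blocks. Then there is a self-avoiding chain of bad blocks, with
diagonal steps allowed, which is either infinite or a circuit around $B$ or
$B'$. For $8q<1$ an infinite chain has probability zero. There are at most
$k8^k$ circuits of length $k$ around a given block. So, whatever their
distance, $B$ and $B'$ are good and of the same type with probability at
least $1-q'$, where
\[
q'=2q+2\sum_{k\ge4}k(8q)^k\longrightarrow0 .
\]
If $w\in[c_1,c_2]$, then (\ref{types}) gives, near the limit,
\begin{equation}
\mu\bigl[(\bar W_B-w)(\bar W_{B'}-w)\bigr]\ge r^2(1-q')-4q'\ge\tfrac12r^2 .
\label{lro}
\end{equation}

On the other hand, the existence of $w$ forces this correlation to decay.
By convexity, the derivatives in $\rho$ of the finite-volume free energies
converge to $w$ for any boundary conditions. In particular
$\mu(u_\xi v_\xi)=w$. Let $w_+\ge0$ be the decreasing limit of the mean of
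$u_\xi v_\xi$ at the centre of a growing box with all outside spins equal to
$+1$. By the Griffiths inequalities, every vertical bond of such a box has
mean at least $w_+$. Averaging over the box gives $w_+\le w$. Now freeze to
$+1$ all spins of the torus outside two separated boxes centred at $\xi$ and
$\xi'$. The boxes become independent, and the mean of
$u_\xi v_\xi u_{\xi'}v_{\xi'}$ can only increase. Therefore
\[
\limsup_{|\xi-\xi'|\to\infty}\mu(u_\xi v_\xi\,u_{\xi'}v_{\xi'})
\le w_+^2\le w^2 .
\]
So the left-hand side of (\ref{lro}) has a nonpositive upper limit as $B'$
recedes from $B$. This contradiction proves (\ref{gap}).

\sect{8}
Let us now vary the temperature at fixed $J_x,J_y,J_z$. Then
\[
(a,b)=\lambda\,(J_x,J_y),\qquad\lambda=\beta/\rho ,
\]
and $\lambda$ increases from $0$ to $\infty$ with $\beta$. Let
$J_z\to\infty$ with $\lambda$ in a compact subset of $(0,\infty)$. Since
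$K_z/\rho=\lambda J_z$, we have $\rho\to0$ uniformly, and
$\lambda=\beta e^{2\beta J_z}(1+o(1))$.

Write $\mathcal W(\lambda)$ for $\mathcal W(\lambda J_x,\lambda J_y)$. The
maximizers of $\Phi$ are those of $UV/\lambda-J_xI(U)-J_yI(V)$. Comparing
maximizers at two values of $\lambda$ and adding the two inequalities, we
find
\begin{equation}
\min\mathcal W(\lambda)\ge\max\mathcal W(\lambda')\qquad
\text{for }\lambda<\lambda' . \label{mono}
\end{equation}

Call $\lambda_0$ a {\it coexistence point} if some interval $[c_1,c_2]$ does
not meet $\mathcal W(\lambda_0)$ and has points of $\mathcal W(\lambda_0)$
on both sides. Take such a point, any sufficiently small $\epsilon>0$, and
then $J_z$ large. The property (\ref{gap}) holds on the whole segment
$|\lambda-\lambda_0|\le\epsilon$. By (\ref{hull}) and (\ref{mono}), we have
$n^\pm>c_2$ at its left end and $n^\pm<c_1$ at its right end.

Since $f$ is convex, $n^-$ is upper semicontinuous and $n^+$ is lower
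semicontinuous. So the subsets $\{n^-\ge c_1\}$ and $\{n^+\le c_1\}$ of the
segment are closed. They are nonempty and cover the segment, and therefore
have a common point. At that point (\ref{gap}) gives
\begin{equation}
n^{+}<c_1\le c_2<n^{-} . \label{jump}
\end{equation}
By (\ref{en}) the internal energy is discontinuous there. Since $\epsilon$
is arbitrarily small, we conclude:

\medskip\noindent
{\it For all sufficiently large $J_z$, each coexistence point $\lambda_0$
produces a first-order transition of (\ref{H}), at a value of $\lambda$
which tends to $\lambda_0$ as $J_z\to\infty$.}

\medskip
Both (\ref{hull}) and (\ref{gap}) hold in full neighbourhoods in the
$(a,b)$ plane. The lower bound required of $J_z$ is therefore locally
uniform in $J_x,J_y$, and the transition occurs on an open set of couplings.

\sect{9}
It remains to find the coexistence points. Consider
$G(h)=2(\psi(h)-1)/h^2$. By (\ref{ser}) it has a positive derivative on
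$(0,1]$. For $h\ge1$ put $\tau=1/h$. Then
\begin{equation}
\frac12\frac{dG}{d\tau}=1-2\tau+\sum_{j\ge1}(2j+1)\,d_j\,\tau^{2j}.
\label{dG}
\end{equation}
This function is convex, positive at $\tau=0$ and negative at $\tau=1$, so
it has exactly one zero. Hence $G$ attains its maximum $a_*$ at a single
positive point $h_*>1$. In other words $\psi(h)-1\le a_*h^2/2$, with
tangency only at $h=0,\pm h_*$. The Legendre transform of this inequality
is
\begin{equation}
I(U)\ge\frac{U^2}{2a_*},\quad\text{with equality exactly at }
U=0,\pm U_*,\qquad U_*=a_*h_* . \label{Ilow}
\end{equation}

Now consider the ratio in (\ref{B}). By (\ref{Iprop}) its upper limit at
the origin is $1/(2\sqrt{J_xJ_y})$. Because the quartic term of $I$ is
negative, the ratio exceeds this value near the origin on the line
$\sqrt{J_x}\,U=\sqrt{J_y}\,V$. So the maximum $\lambda_1$ is attained, and
the set where it is attained is compact and separated from the origin. With
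(\ref{Ilow}) we have
\begin{equation}
\tfrac12<\lambda_1\sqrt{J_xJ_y}\le a_* . \label{l1}
\end{equation}
At $\lambda=\lambda_1$ the maximizers of $\Phi$ are the origin and the
points of this compact set, on which $UV>0$. Thus $\lambda_1$ is a
coexistence point, and (B) is proved.

A second coexistence point comes from (\ref{mass}). Let $\lambda_2$ be the
supremum of those $\lambda$ for which some maximizer has $|V|>2/\pi$. Small
$\lambda$ have this property, because the maximizers tend to $\pm(1,1)$ as
$\lambda\to0$. If $|V|>2/\pi$, then (\ref{sc}) and (\ref{Iprop}) give
$b<|U|<1$. Hence $0<\lambda_2J_y\le1$.

Limits of maximizers are maximizers. So at $\lambda_2$ there is one with
$|V|\ge2/\pi$ and one with $|V|\le2/\pi$, and (\ref{mass}) excludes
equality. On $M$ the product $UV=b|V|I'(|V|)$ increases strictly with
$|V|$. Consequently $2b/\pi$ does not belong to $\mathcal W(\lambda_2)$ and
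has points of this set on both sides. So $\lambda_2$ is a coexistence point.
If $J_y\ge4J_x$, then (\ref{l1}) gives $\lambda_1J_y>1\ge\lambda_2J_y$. The
two points are then distinct, which proves (C).

The second transition is what becomes of the 2D Ising transition. At $a=0$
the maximizers have $|U|=1$ and $|V|=\psi'(1/b)$, which exceeds $2/\pi$ for
$b<1$. For fixed $b<1$ the inequality $|V|>2/\pi$ persists at small $a$.
Therefore $\lambda_2J_y\to1$ as $J_x/J_y\to0$. The condition $b=1$ is the
critical line $\sinh2K_y\,\sinh2K_z=1$ of the solvable system with $J_x=0$.

\sect{10}
For $J_x=J_y=J$ the solution is explicit. At $a=b=a_*$ the inequality
(\ref{Ilow}) gives $\Phi\le-(U-V)^2/2$, and the maximizers are exactly
$(0,0)$ and $\pm(U_*,U_*)$. Hence $\lambda_1J=a_*$ and
$\mathcal W(\lambda_1)=\{0,U_*^2\}$.

We may apply (\ref{jump}) to any interval $[c_1,c_2]\subset(0,U_*^2)$. Let
$c_1\to0$, $c_2\to U_*^2$ and $\epsilon\to0$ sufficiently slowly as
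$J_z\to\infty$. The convex hull in (\ref{hull}) is now a segment, on which
the third coordinate runs from $0$ to $U_*^2$. So the vectors
$(e_x^\pm,e_y^\pm,n^\pm)$ at the transition converge to its two ends. Since
$I(U_*)=U_*^2/(2a_*)=\psi(h_*)-1$, this proves (D). By (\ref{en}) the latent
heat per site is
\begin{equation}
\sum_iJ_i(e_i^+-e_i^-)=\frac{JU_*^2}{a_*}\,(1+2\beta_1J_z)\,(1+o(1)).
\label{latent}
\end{equation}

This jump is the only singularity of $F(a,a)$. For $a\ge a_*$ we have $F=0$
by (\ref{Ilow}). For $a<a_*$ the identity
$2\Phi(U,V)=\Phi(U,U)+\Phi(V,V)-(U-V)^2$ shows that the maximizers have
$U=V$, and (\ref{mono}) gives $|U|\ge U_*$. By (\ref{sc}) the number
$h=|U|/a>h_*$ solves
\[
a=\frac{\psi'(h)}{h}=\tau-\sum_{j\ge1}(2j-1)\,d_j\,\tau^{2j+1}.
\]
The right-hand side is strictly concave in $\tau$. Its slope at $\tau=1/h_*$
is nonnegative, because the tangency at $h_*$ implies
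$\psi''(h_*)\le a_*=\psi'(h_*)/h_*$. So the slope is positive for
$\tau<1/h_*$, and the solution is unique and analytic in $a$.

Summing the first terms of (\ref{ser}) and (\ref{dG}) gives the approximate
values
\[
h_*\approx1.45,\qquad a_*\approx0.598,\qquad U_*^2\approx0.75,\qquad
2-\psi(h_*)\approx0.37 ,
\]
none of which was used in the proofs. In the limit, the transition thus
occurs at $K_xe^{2K_z}\approx0.598$, and the mean value of a vertical
plaquette jumps from about $0.37$ to $1$. For comparison, the published
simulations of the isotropic system correspond to a jump from $0.41$ to
$0.98$ \cite{review}.

Our argument needs small $\rho$, and so it does not reach the isotropic
point $J_x=J_y=J_z$, where the order of the transition remains unproved. We
have not estimated how large $J_z$ must be, and we have distinguished the
phases only by their energies.

\end{document}
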